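# Compact Linear Formulations and Approximability for Assortment Optimization Under History-Dependent Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies multi-period assortment planning when a product's utility depends on whether it was offered in each of the last $M$ periods. The exact formulation of He, Zhang, and Zheng uses one exponential cone and $M!$ linear inequalities for each product and period. We replace them with $O(M^2\log M)$ linear constraints, for arbitrary real effects of either sign, without weakening the continuous relaxation. For effects of bounded magnitude and precision, $O(M\log M)$ constraints suffice, and this order is optimal. In contrast, the convex hull for one product and period can require $2^{\Omega(M/\log M)}$ inequalities. We also answer their question about approximation schemes. The problem has a polynomial-time approximation scheme for every fixed $M$. Unless P = NP, it has no fully polynomial one, even when $M=1$ and all effects are negative.

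## 1. Introduction

A cafeteria that serves the same employees every day cannot plan its menus one at a time. A dish takes customers from the dishes beside it, and serving it today changes its appeal tomorrow. Flash-sale platforms with returning customers face the same two effects.

He, Zhang, and Zheng (2024) capture both effects with a multinomial logit (MNL) model whose utilities depend on the last $M$ assortments. They call the resulting planning problem the *history-dependent assortment problem* (HAP). In their cafeteria study, accounting for history raises out-of-sample revenue by about 10%.

Their main result is an exact mixed-integer exponential cone formulation of HAP with a strong continuous relaxation. The formulation grows factorially with $M$ and calls for a conic solver or cut generation. For $M\le2$ they give a linear formulation that is at least as tight. For larger $M$, their linear alternative has exponential size and is much weaker in their experiments. They also leave open whether HAP has efficient approximation schemes for long horizons and long memories.

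### 1.1. Description of Results

We show that neither the cones nor the factorial growth is needed, and we determine when approximation schemes exist. Our contributions are as follows.

1. **A compact linear formulation.** For $N$ products, $T$ periods, and arbitrary real effects, HAP has an exact mixed-integer linear programming (MILP) formulation of size $O(NTM^2\log M)$. Its relaxation is contained in that of the conic formulation (Theorem 1). The main step is a small polyhedron that lies inside the exponential cone and contains up to $2^M$ prescribed rays of its boundary.

2. **Limits on size and strength.** When the effects are nonzero, any linear replacement that is at least as tight needs $\Omega(M\log M)$ inequalities per product and period. We attain this order for effects of bounded magnitude and precision. The exact convex hull, which He et al. describe for $M\le 2$, has no polynomial-size linear description in general (Theorem 2).

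3. **Approximability.** HAP has a polynomial-time approximation scheme (PTAS) for every fixed $M$ (Theorem 3). It is strongly NP-hard and has no fully polynomial scheme (FPTAS) even for $M=1$ under satiation (Theorem 4). For unbounded $M$, it is NP-hard to approximate within $M^{1/3-\varepsilon}$ (Proposition 3).

### 1.2. Literature Review

The closest work is He et al. (2024), whose lifting we retain. It builds on the perspective formulation of Akçakuş and Mišić (2023) and on envelopes of supermodular functions (Lovász 1983, Tawarmalani et al. 2013). He, Wu, and Zhang (2026) develop related formulations for multi-purchase models.

Our treatment of the concave envelope adapts two known tools. The envelope is governed by the polymatroid of Border (1991), for which Alaei et al. (2019) give a quadratic-size token-passing formulation. We use a dual form of their idea. For low-precision data we use the sorting networks of Goemans (2015), whose face-counting lower bound we also follow.

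A second stream linearizes convex cones. Ben-Tal and Nemirovski (2001) approximate the second-order cone with logarithmic size, and Ye and Xie (2021) approximate the exponential cone. Such approximations do not give our result: outer ones can weaken the relaxation, and inner ones can remove feasible plans. Exact logarithmic-size constructions are known for regular polygons (Kaibel and Pashkovich 2011) and for the matrix $(i-j)^2$ (Hrubeš 2012). They rely on reflection symmetry, which the exponential curve lacks. We use translations instead, together with the iterated Diophantine approximation of Frank and Tardos (1987). Our hull lower bound combines a theorem of Göös et al. (2018) with a knapsack encoding in the style of Pokutta and Van Vyve (2013).

On approximation, Caro et al. (2014) study a related release-scheduling problem. Sums of a fixed number of MNL revenues admit an FPTAS (Mittal and Schulz 2013, Désir et al. 2022). Our PTAS combines that type of dynamic program with the shifting technique of Baker (1994). The hardness proof of He et al. has two periods, so it does not exclude an FPTAS. Our long-memory reduction adapts an idea of Codenotti et al. (1998) for circulant graphs.

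### 1.3. Structure

Section 2 states the model and the conic formulation. Section 3 develops the linear formulation and its limits. Section 4 treats approximation, and Section 5 concludes. Proofs are in the e-companion.

## 2. Model

Section 2.1 defines the problem. Section 2.2 recalls the formulation that we improve.

### 2.1. The History-Dependent Assortment Problem

Write $[n]=\{1,\dots,n\}$. Product $i\in[N]$ has revenue $r_i\ge0$, base utility $\beta_i^0$, and effects $\boldsymbol\beta_i=(\beta_i^1,\dots,\beta_i^M)\in\mathbb R^M$, where $M\ge1$. Negative effects represent satiation and positive effects represent addiction. The *attraction value function* is

$$\alpha_i(\boldsymbol w)=\exp(\beta_i^0+\boldsymbol\beta_i\cdot\boldsymbol w),\qquad \boldsymbol w\in\{0,1\}^M .$$

The binary variable $x_i^t$ indicates that product $i$ is offered in period $t$, and nothing is offered before the first period. With $v_i^t=x_i^t\,\alpha_i(x_i^{t-1},\dots,x_i^{t-M})$, period $t$ earns

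$$R^t=\frac{\sum_i r_iv_i^t}{1+\sum_i v_i^t}.$$

Given linear cross-product constraints $\mathcal X$ and cross-period constraints $\mathcal P$, the problem is

$$\max\Big\{\frac1T\sum_{t\in[T]}R^t\ \Big|\ \boldsymbol x^t\in\mathcal X\cap\{0,1\}^N\text{ for }t\in[T],\ \boldsymbol x\in\mathcal P\Big\}.\tag{HAP}$$

### 2.2. The Conic Formulation

Let $\rho^t$ be the no-purchase probability, with valid bounds $0\le\rho_L^t\le\rho_U^t$, and let $y_i^t$ be the purchase probability of product $i$. He et al. maximize $\frac1T\sum_{t,i}r_iy_i^t$ subject to the constraints of (HAP) and

$$
\begin{aligned}
&\rho^t+\textstyle\sum_i y_i^t=1,\\
&\max\{\rho_L^tx_i^t,\ \rho^t+\rho_U^t(x_i^t-1)\}\le\gamma_i^t\le\min\{\rho_U^tx_i^t,\ \rho^t+\rho_L^t(x_i^t-1)\},\\
&\max\{0,\ \gamma_i^t+\rho_U^t(x_i^{t-m}-1)\}\le z_{im}^t\le\min\{\gamma_i^t,\ \rho_U^tx_i^{t-m}\}.
\end{aligned}\tag{1}
$$

For each product and period they add two further constraints. Dropping the indices $i$ and $t$, these are

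$$y\ \ge\ \gamma\exp(\beta^0+\boldsymbol\beta\cdot\boldsymbol z/\gamma),\tag{2}$$

$$y\ \le\ \gamma\operatorname{conc}(\alpha)(\boldsymbol z/\gamma).\tag{3}$$

Here $\operatorname{conc}(\alpha)$ is the concave envelope of $\alpha$ over $[0,1]^M$, and both right-hand sides are zero when $\gamma=0$. Constraint (2) is an exponential cone constraint. Constraint (3) is written with one inequality per permutation of $[M]$. We call this formulation (Conic). Theorem 1 of He et al. states that it is exact.

Define two convex cones:

$$\mathcal C=\{(\gamma,\boldsymbol z,y)\mid \boldsymbol 0\le \boldsymbol z\le\gamma\boldsymbol 1,\ (2),\ (3)\},\qquad \mathcal H=\operatorname{cone}\{(1,\boldsymbol w,\alpha(\boldsymbol w))\mid \boldsymbol w\in\{0,1\}^M\}.$$

A *linear block* is a homogeneous system of linear equations and inequalities, possibly with auxiliary continuous variables, whose projection $\mathcal Q$ onto $(\gamma,\boldsymbol z,y)$ satisfies

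$$\mathcal H\subseteq\mathcal Q\subseteq\mathcal C .$$

The first inclusion keeps every feasible plan, and the second preserves the strength of (Conic).

The *size* of a system is its number of variables and constraints. As in (Conic), coefficients are real numbers. We say that $\boldsymbol\beta$ has *resolution* $n\ge1$ if, for some $\lambda>0$, the vector $\boldsymbol\beta/\lambda$ is integral and has $\ell_1$-norm $n$. Effects of bounded magnitude given to a fixed number of decimals have $n=O(M)$. Inside $O(\cdot)$, $\log k$ means $\log(k+2)$.

## 3. A Compact Linear Formulation

Sections 3.1 and 3.2 replace constraints (3) and (2), respectively. Section 3.3 assembles the formulation, and Section 3.4 shows how far it can be improved.

### 3.1. The Concave Envelope

Following He et al., we switch the coordinates with positive effects. Set $\tilde z_m=\gamma-z_m$ if $\beta^m>0$ and $\tilde z_m=z_m$ otherwise, and let $\tilde z_0=0$. Put $q_m=e^{-|\beta^m|}$ and $\bar\alpha=\max_{\boldsymbol w}\alpha(\boldsymbol w)$.

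The envelope can be written in terms of the expected maximum of a random subset of the $\tilde z_m$. This expectation satisfies a recursion, which leads to the system

$$
\begin{aligned}
&V_{M,j}=\tilde z_j &&\text{for }0\le j\le M,\\
&V_{m-1,j}\ge V_{m,j},\qquad V_{m-1,j}\ge q_mV_{m,j}+(1-q_m)V_{m,m}&&\text{for }0\le j<m\le M,\\
&y\le\bar\alpha\,(\gamma-V_{0,0}).
\end{aligned}\tag{4}
$$

**Proposition 1.** *Let $\boldsymbol 0\le\boldsymbol z\le\gamma\boldsymbol 1$. Constraint (3) holds if and only if (4) has a solution $V$. If $\boldsymbol\beta$ has resolution $n$, constraint (3) is also equivalent to a homogeneous linear system of size $O(M+n\log n)$.*

### 3.2. Removing the Exponential Cone

Constraint (2) is the intersection of infinitely many tangent inequalities. We construct a small system that implies all of them and is satisfied at every binary history.

**Functionals as variables.** Define

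$$\varphi(s)=e^{-s/2}(e^s-1-s),\qquad \psi(s)=e^{s/2}-e^{-s/2},\qquad \omega(s)=\psi(s)^2 .$$

The function $\varphi\ge0$ is the gap between the exponential and its tangent, rescaled to grow at comparable rates on both sides of zero. Both $\varphi$ and $\psi$ lie in

$$\mathcal V=\operatorname{span}\{1,\ e^{s/2},\ e^{-s/2},\ se^{-s/2}\},$$

and $\mathcal V$ is closed under translations of $s$.

A linear functional $\mu$ on $\mathcal V$ is a list of four real variables. For each $g\in\mathcal V$, the value $\mu[g]$ is a linear expression in them. Let $\delta_a$ denote evaluation at $a$. Call $\mu$ *safe* if $\mu[\varphi(\cdot-c)]\ge0$ for every real $c$.

A *certificate* for a set $A\subseteq\mathbb R$ is a homogeneous linear system in $\mu$ and auxiliary variables with two properties:

- In every solution, $\mu$ is safe.
- For every $a\in A$, the choice $\mu=\delta_a$ extends to a solution.

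We use a certificate for $A(\boldsymbol\beta)=\{\boldsymbol\beta\cdot\boldsymbol w\mid\boldsymbol w\in\{0,1\}^M\}$ and link it to the original variables by

$$\gamma=\mu[e^{-s/2}],\qquad \boldsymbol\beta\cdot\boldsymbol z=\mu[se^{-s/2}],\qquad y=e^{\beta^0}\mu[e^{s/2}].\tag{5}$$

Under (5), safety is exactly the family of tangent inequalities.

**One interval.** For $h>0$, let $\mathcal K_h$ be the set of functionals that are nonnegative on the constant $1$ and on the following nine members of $\mathcal V$:

$$
\begin{array}{lll}
e^{s/2}-1, & \psi(s), & \varphi(s),\\
e^{(h-s)/2}-1,\quad & \psi(h-s), & \varphi(s-h),\\
1-e^{-s/2}, & \psi(h)-\psi(s),\quad & \omega(h)-\varphi(s).
\end{array}\tag{6}
$$

**Lemma 1.** *The cone $\mathcal K_h$ contains $\delta_s$ for all $s\in[0,h]$. Moreover, every $\mu\in\mathcal K_h$ satisfies the following.*

*(a) If $D\ge0$ and $[d,d+h]$ lies in $[D,\infty)$ or in $(-\infty,-D]$, then $\mu[\varphi(\cdot+d)]\ge\omega(D/2)\,\mu[1]$.*

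*(b) If $|d|\le2h$, then $\mu[\varphi(\cdot+d)]\le\omega(4h)\,\mu[1]$.*

**Removing digits.** Lemma 1(a) handles tangency points outside the interval. For the remaining points we pass to smaller intervals, one decimal digit at a time.

Fix $h>0$ and an integer $L\ge1$, and let $h_l=10^lh$. For digits $j,k\in\{0,\dots,9\}$, introduce functionals $\mu_l^j$ for $0\le l\le L$ and $\mu_l^{kj}$ for $0\le l<L$. They represent the remainder of a number modulo $h_l$, split according to the next one or two digits. The following system joins two functionals $\mu$ and $\nu$:

$$
\begin{aligned}
&\mu\in\mathcal K_{h_L},\qquad \mu_l^{kj}\in\mathcal K_{h_l},\\
&\mu_l^j=\textstyle\sum_k\mu_l^{kj},\qquad \mu_{l+1}^k[g]=\sum_j\mu_l^{kj}[g(\cdot+jh_l)]\quad\text{for }g\in\mathcal V,\ 0\le l<L,\\
&\mu_L^0=\mu,\qquad\mu_0^0=\nu,\qquad \mu_L^j=\mu_0^j=0\quad\text{for }j\ne0 .
\end{aligned}\tag{7}
$$

It is enough to impose the second line on a basis of $\mathcal V$, so (7) has size $O(L)$.

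**Lemma 2.** *(a) Let $a=10hp+a'<h_L$, where $p\ge0$ is an integer and $a'\in[0,h)$. Then $(\mu,\nu)=(\delta_a,\delta_{a'})$ extends to a solution of (7).*

*(b) In any solution of (7), if $\nu$ is safe, then so is $\mu$.*

One copy of (7) handles effects that are integer multiples of a common unit. An arbitrary real vector is such a multiple plus a small remainder with smaller support, so at most $M$ copies suffice.

**Proposition 2.** *For every $\boldsymbol\beta\in\mathbb R^M$, the set $A(\boldsymbol\beta)$ has a certificate of size $O(M^2\log M)$. If $\boldsymbol\beta$ has resolution $n$, it has one of size $O(\log n)$.*

### 3.3. The Final Formulation

For each product and period, form a block from the bounds $\boldsymbol 0\le\boldsymbol z\le\gamma\boldsymbol 1$, a system from Proposition 1, the equations (5), and a certificate from Proposition 2. Let (Linear) be the result of substituting these blocks for (2) and (3) in (Conic).

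**Theorem 1.** *For arbitrary real effects, each block is a linear block of size $O(M^2\log M)$. Consequently:*

*(a) (Linear) is an exact MILP formulation of (HAP) whose only integer variables are $\boldsymbol x$. Apart from $\mathcal X$ and $\mathcal P$, its size is $O(NTM^2\log M)$.*

*(b) The continuous relaxation of (Linear) projects into the continuous relaxation of (Conic).*

*For a product whose effects have resolution $n$, the block can be chosen with size $O(M^2+\log n)$, or with size $O(M+n\log n)$.*

**Remark 1.** A polynomial-size MILP alone is easy to obtain by linearizing a running product. The content of Theorem 1 is that the relaxation is not weakened, and that the size bound is independent of the magnitude and precision of the effects. The inclusion in (b) holds block by block, so it persists after branching.

### 3.4. Limits on Size and Strength

For $M\le2$, He et al. obtain a block with $\mathcal Q=\mathcal H$, which is the strongest possible. The next theorem shows that this cannot be done compactly for all $M$. Write $\operatorname{conv}(\alpha)$ for the convex envelope of $\alpha$.

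**Theorem 2.** *(a) If all effects are nonzero, every linear block has at least $\log_2(M!)$ inequalities. Hence, for nonzero effects of resolution $O(M)$, the smallest linear block has size $\Theta(M\log M)$.*

*(b) For infinitely many $M$, there are nonpositive effects for which every block with $\mathcal Q=\mathcal H$ has $2^{\Omega(M/\log M)}$ inequalities.*

*(c) For every $\varepsilon>0$, there is a linear block of size $O(M^2\log M+M^2\|\boldsymbol\beta\|_1/\varepsilon)$ that implies $y\ge e^{-\varepsilon}\gamma\operatorname{conv}(\alpha)(\boldsymbol z/\gamma)$.*

Part (c) adds a standard dynamic-programming network. It shows that, for effects of moderate size, the obstruction in (b) concerns only exact descriptions.

## 4. Approximation Schemes: Existence and Limits

In this section, the input lists the rational numbers $r_i$, $e^{\beta_i^0}$, and $e^{\beta_i^m}$ in binary and $T$ in unary. Its length is $\ell$. There are no side constraints unless stated.

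### 4.1. Fixed Memory Length

A short memory allows the horizon to be cut into pieces at little cost.

**Theorem 3.** *For effects of any sign and $\varepsilon\in(0,1)$, a plan earning at least $1-\varepsilon$ times the optimum can be found in time $(\ell/\varepsilon)^{O(M/\varepsilon)}$. The same holds under a limit on the number of products offered per period.*

The running time cannot be made polynomial in $1/\varepsilon$, even for the shortest memory.

**Theorem 4.** *(HAP) is strongly NP-hard when $M=1$ and all effects are negative. In this case it has no FPTAS unless P = NP.*

The difficulty in the reduction is that all periods have the same data, so they cannot be given individual capacities. We create capacities from the two ends of the horizon. In the constructed instance, the best possible plan reduces the total weight of withheld products at a constant rate until the last two periods. Such a plan exists only if a packing problem is solvable.

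### 4.2. Long Memory

The restriction to fixed $M$ in Theorem 3 cannot be dropped.

**Proposition 3.** *For every fixed $\varepsilon\in(0,1/3)$, it is NP-hard to approximate (HAP) within a factor $M^{1/3-\varepsilon}$, even with one product and nonpositive effects.*

## 5. Conclusion

This paper gives a polynomial-size linear formulation of HAP that retains the strength of the conic formulation for every memory length. It also shows that HAP has a PTAS for fixed memory, but no FPTAS unless P = NP.

Several questions remain. First, for arbitrary real effects, we do not determine the smallest block size between $\Omega(M\log M)$ and $O(M^2\log M)$. Second, we have not tested the formulation numerically. System (4) is small and can replace the $M!$ inequalities on its own, whereas system (7) has large constants and may be poorly scaled. Finally, Proposition 3 uses effects that vary irregularly with the lag. Satiation that fades monotonically may be easier to approximate.

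## References

Ajtai M, Komlós J, Szemerédi E (1983) Sorting in $c\log n$ parallel steps. *Combinatorica* 3:1–19.

Akçakuş İ, Mišić VV (2023) Exact logit-based product design. Working paper.

Alaei S, Fu H, Haghpanah N, Hartline J, Malekian A (2019) Efficient computation of optimal auctions via reduced forms. *Math. Oper. Res.* 44:1058–1086.

Baker BS (1994) Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41:153–180.

Ben-Tal A, Nemirovski A (2001) On polyhedral approximations of the second-order cone. *Math. Oper. Res.* 26:193–205.

Border KC (1991) Implementation of reduced form auctions: A geometric approach. *Econometrica* 59:1175–1187.

Caro F, Martínez-de-Albéniz V, Rusmevichientong P (2014) The assortment packing problem: Multiperiod assortment planning for short-lived products. *Management Sci.* 60:2701–2721.

Codenotti B, Gerace I, Vigna S (1998) Hardness results and spectral techniques for combinatorial problems on circulant graphs. *Linear Algebra Appl.* 285:123–142.

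Désir A, Goyal V, Zhang J (2022) Capacitated assortment optimization: Hardness and approximation. *Oper. Res.* 70:893–904.

Frank A, Tardos É (1987) An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7:49–65.

Garey MR, Johnson DS (1979) *Computers and Intractability* (Freeman).

Goemans MX (2015) Smallest compact formulation for the permutahedron. *Math. Programming* 153:5–11.

Göös M, Jain R, Watson T (2018) Extension complexity of independent set polytopes. *SIAM J. Comput.* 47:241–269.

He T, Wu Z, Zhang Y (2026) Assortment optimization under logit-based multi-purchase choice models. arXiv:2603.26056.

He T, Zhang Y, Zheng H (2024) Assortment optimization under history-dependent effects. arXiv:2408.10967. Published in *Oper. Res.*, doi:10.1287/opre.2024.1273.

Hrubeš P (2012) On the nonnegative rank of distance matrices. *Inform. Process. Lett.* 112:457–461.

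Kaibel V, Pashkovich K (2011) Constructing extended formulations from reflection relations. *Proc. IPCO*, 287–300.

Lovász L (1983) Submodular functions and convexity. *Mathematical Programming: The State of the Art* (Springer), 235–257.

Mittal S, Schulz AS (2013) A general framework for designing approximation schemes for combinatorial optimization problems with many objectives combined into one. *Oper. Res.* 61:386–397.

Pokutta S, Van Vyve M (2013) A note on the extension complexity of the knapsack polytope. *Oper. Res. Lett.* 41:347–350.

Tawarmalani M, Richard J-PP, Xiong C (2013) Explicit convex and concave envelopes through polyhedral subdivisions. *Math. Programming* 138:531–577.

Ye Q, Xie W (2021) Second-order conic and polyhedral approximations of the exponential cone: Application to mixed-integer exponential conic programs. arXiv:2106.09123.

Zuckerman D (2007) Linear degree extractors and the inapproximability of max clique and chromatic number. *Theory Comput.* 3:103–128.

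---

# E-Companion

## EC.1. Proofs of Section 3

### EC.1.1. Proof of Proposition 1

Let $S\subseteq[M]$ contain each $m$ independently with probability $1-q_m$, and take $\max\emptyset=0$. For $\gamma=1$, define

$$F(\boldsymbol z)=\bar\alpha\Big(1-\mathbb E\max_{m\in S}\tilde z_m\Big).\tag{EC.1}$$

At a binary point, $F=\bar\alpha\prod_mq_m^{\tilde z_m}=\alpha$. Since $F$ is concave, $F\ge\operatorname{conc}(\alpha)$.

Conversely, let $U$ be uniform on $[0,1]$, and let $\boldsymbol w$ be the binary vector with switched coordinates $\mathbf 1[U\le\tilde z_m]$. Then $\mathbb E\boldsymbol w=\boldsymbol z$ and $\mathbb E\alpha(\boldsymbol w)=F(\boldsymbol z)$. Hence $F=\operatorname{conc}(\alpha)$. By homogeneity, (3) is equivalent to $y\le\bar\alpha(\gamma-\mathbb E\max_{m\in S}\tilde z_m)$.

Define the nondecreasing functions $g_m(a)=\mathbb E\max(\{a\}\cup\{\tilde z_l\mid l\in S,\ l>m\})$. We have $g_M(a)=a$ and

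$$
\begin{aligned}
g_{m-1}(a)&=q_mg_m(a)+(1-q_m)\,g_m(\max\{a,\tilde z_m\})\\
&=\max\{g_m(a),\ q_mg_m(a)+(1-q_m)g_m(\tilde z_m)\}.
\end{aligned}
$$

Thus $V_{m,j}=g_m(\tilde z_j)$ satisfies the first two lines of (4). Backward induction shows that every solution has $V_{m,j}\ge g_m(\tilde z_j)$. Since $g_0(0)=\mathbb E\max_{m\in S}\tilde z_m$, the first claim follows.

Now suppose $|\beta^m|=\lambda n_m$ with integers $n_m$ summing to $n$, and put $q=e^{-\lambda}$. List $n_m$ copies of each $\tilde z_m$, and let $a_{[1]}\ge\dots\ge a_{[n]}$ be the sorted list. Marking each copy independently with probability $1-q$ gives

$$\mathbb E\max_{m\in S}\tilde z_m=\sum_{k\in[n]}(1-q)q^{k-1}a_{[k]}.$$

Take a sorting network with $O(n\log n)$ comparators (Ajtai et al. 1983), and feed it the unsorted list. For each comparator with inputs $a,b$ and outputs $c,d$, impose $c\ge a$, $c\ge b$, and $c+d=a+b$. With $\boldsymbol o$ the final output, impose $y\le\bar\alpha(\gamma-\sum_k(1-q)q^{k-1}o_k)$.

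Exact sorting satisfies the comparator constraints. Conversely, take any solution, and run the indicator vector of the $k$ largest inputs through the true network. Its inner product with the current values does not decrease at any comparator. Therefore $o_1+\dots+o_k\ge a_{[1]}+\dots+a_{[k]}$ for every $k$. The weights $(1-q)q^{k-1}$ are positive and decreasing, so the system implies (3). ∎

### EC.1.2. Proof of Lemma 1

For $t\ge0$, we have $\psi(t)\ge t$ and

$$\varphi(t)=\psi(t)-te^{-t/2},\qquad\varphi(-t)=te^{t/2}-\psi(t).$$

It follows that

$$\varphi(t)\ge\psi(t)(1-e^{-t/2})\ge(e^{t/2}-1)(1-e^{-t/2})=\omega(t/2),$$

$$\varphi(-t)\le\psi(t)(e^{t/2}-1)\le\omega(t).$$

Also $\varphi(-t)-\varphi(t)=2t\cosh(t/2)-4\sinh(t/2)\ge0$, because $\tanh(t/2)\le t/2$. Hence

$$\omega(d/2)\le\varphi(d)\le\omega(d)\quad\text{for all real }d.\tag{EC.2}$$

The function $\omega$ is even and increases on $[0,\infty)$. So all functions in (6) are nonnegative on $[0,h]$, which proves the first claim.

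Direct expansion gives

$$\varphi(s+d)=\varphi(d)e^{-s/2}+\psi(d)\psi(s)+e^{-d/2}\varphi(s).\tag{EC.3}$$

*Part (a).* If $d\ge D$, rewrite (EC.3) as

$$\varphi(s+d)=\varphi(d)+\varphi(d)(e^{s/2}-1)+de^{-d/2}\psi(s)+e^{-d/2}\varphi(s).$$

All coefficients are nonnegative. The first row of (6) gives $\mu[\varphi(\cdot+d)]\ge\varphi(d)\mu[1]$.

If $d'=d+h\le-D$, apply (EC.3) to $s-h$ and $d'$:

$$\varphi(s+d)=\varphi(d')+\varphi(d')(e^{(h-s)/2}-1)+|\psi(d')|\,\psi(h-s)+e^{-d'/2}\varphi(s-h).$$

The second row of (6) gives $\mu[\varphi(\cdot+d)]\ge\varphi(d')\mu[1]$. In both cases, (EC.2) finishes the proof.

*Part (b).* By (EC.3), the third row of (6), and $\mu[\psi]\ge0$,

$$\mu[\varphi(\cdot+d)]\le\big(\varphi(d)+|\psi(d)|\psi(h)+e^{h}\omega(h)\big)\mu[1].$$

Each of the three terms is at most $\omega(2h)$. For the last one, use $e^h\omega(h)=(e^h-1)^2$. Finally, $\omega(4h)=4\cosh^2(h)\,\omega(2h)\ge3\omega(2h)$. ∎

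### EC.1.3. Proof of Lemma 2

*Part (a).* Let $j_l=\lfloor a/h_l\rfloor\bmod10$ and $s_l=a-h_l\lfloor a/h_l\rfloor$. Then $s_{l+1}=s_l+j_lh_l$, $(j_L,s_L)=(0,a)$, and $(j_0,s_0)=(0,a')$. Set $\mu_l^{j_l}=\delta_{s_l}$ and $\mu_l^{j_{l+1}j_l}=\delta_{s_l}$, and set all other indexed functionals to zero. This satisfies (7).

*Part (b).* Fix $c\in\mathbb R$ and let $n_l=\lfloor c/h_l\rfloor$. Call digit $j$ *near* at level $l$ if $j\equiv m\pmod{10}$ for some $m\in\{n_l-1,n_l,n_l+1\}$. This $m$ is unique, and we call it the representative of $j$. Define

$$F_l^j(s)=\begin{cases}\varphi(s+mh_l-c)&\text{if }j\text{ is near with representative }m,\\ \omega(h_l/2)&\text{otherwise,}\end{cases}\qquad G_l=\sum_j\mu_l^j[F_l^j].$$

We show that $0\le G_0\le G_1\le\dots\le G_L$.

First, $G_0=\nu[F_0^0]\ge0$, because $\nu$ is safe and $\nu[1]=\sum_k\mu_0^{k0}[1]\ge0$. Next, (7) gives

$$G_{l+1}-G_l=\sum_{k,j}\mu_l^{kj}\big[F_{l+1}^k(\cdot+jh_l)-F_l^j\big].$$

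Fix $k$ and $j$, and write $\mu'=\mu_l^{kj}\in\mathcal K_{h_l}$. A representative $m$ satisfies $|mh_l-c|\le2h_l$. By Lemma 1(b), whether or not $j$ is near,

$$\mu'[F_l^j]\le\omega(4h_l)\,\mu'[1].\tag{EC.4}$$

If $k$ is not near at level $l+1$, then $F_{l+1}^k=\omega(5h_l)$. The term is then nonnegative by (EC.4).

Otherwise, let $m'$ represent $k$, and put $m=10m'+j$. Then $F_{l+1}^k(s+jh_l)=\varphi(s+mh_l-c)$. If $m\ne n_l$, the interval $[mh_l-c,(m+1)h_l-c]$ lies on one side of zero, at distance at least $(|m-n_l|-1)h_l$. There are three cases.

1. If $|m-n_l|\le1$, then $m$ represents $j$. The two functions coincide and the term is zero.
2. If $|m-n_l|\ge2$ and $j$ is not near, Lemma 1(a) with $D=h_l$ gives $\mu'[\varphi(\cdot+mh_l-c)]\ge\omega(h_l/2)\mu'[1]=\mu'[F_l^j]$.
3. If $|m-n_l|\ge2$ and $j$ is near, then $m$ differs from the representative of $j$ by a nonzero multiple of 10. Thus $|m-n_l|\ge9$. Lemma 1(a) with $D=8h_l$, together with (EC.4), shows that the term is nonnegative.

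Hence $G_L\ge0$. If $|n_L|\le1$, digit $0$ has representative $0$ at level $L$, and $\mu[\varphi(\cdot-c)]=G_L\ge0$. If $|n_L|\ge2$, the interval $[-c,h_L-c]$ lies on one side of zero. Lemma 1(a), applied to $\mu\in\mathcal K_{h_L}$, gives the same conclusion. Since $c$ was arbitrary, $\mu$ is safe. ∎

### EC.1.4. Proof of Proposition 2

A certificate for a set is also one for each subset. It yields a certificate for each translate through the invertible substitution $\mu'[g]=\mu[g(\cdot+t)]$, which preserves safety. The set $\{0\}$ has the certificate $\mu=\kappa\delta_0$ with $\kappa\ge0$.

Suppose that

$$\boldsymbol b=\lambda\boldsymbol n+\boldsymbol b',\qquad\boldsymbol n\in\mathbb Z^M,\qquad\|\boldsymbol b'\|_1<\lambda/10.\tag{EC.5}$$

The set $A(\boldsymbol b')$ has diameter $\|\boldsymbol b'\|_1$, so it has a translate $A'\subseteq[0,\lambda/10)$. Then $A(\boldsymbol b)$ is a translate of a subset of

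$$\{\lambda p+a'\mid p\in\{0,\dots,\|\boldsymbol n\|_1\},\ a'\in A'\}.$$

Take (7) with $h=\lambda/10$ and $L=1+\lceil\log_{10}(\|\boldsymbol n\|_1+1)\rceil$, and impose a certificate for $A'$ on $\nu$. By Lemma 2, this is a certificate for the displayed set. Thus a certificate for $A(\boldsymbol b')$ gives one for $A(\boldsymbol b)$ at an added size of $O(\log\|\boldsymbol n\|_1)$. Taking $\boldsymbol b'=\boldsymbol 0$ proves the claim about resolution.

For a general $\boldsymbol b\ne\boldsymbol0$, we use Dirichlet's theorem: for $\boldsymbol\theta\in\mathbb R^M$ and an integer $Q\ge2$, there are an integer $1\le k\le Q^M$ and a vector $\boldsymbol n\in\mathbb Z^M$ with $\|k\boldsymbol\theta-\boldsymbol n\|_\infty<1/Q$.

Apply it with $\boldsymbol\theta=\boldsymbol b/\|\boldsymbol b\|_\infty$ and $Q=10M$, and set $\lambda=\|\boldsymbol b\|_\infty/k$. Then (EC.5) holds with $\|\boldsymbol n\|_1\le M(10M)^M$. Whenever $\theta_m\in\{0,\pm1\}$, the number $k\theta_m$ is an integer, so $b'_m=0$. Hence $\boldsymbol b'$ has strictly smaller support than $\boldsymbol b$.

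Starting from $\boldsymbol\beta$, we reach $\boldsymbol 0$ in at most $M$ steps, each of size $O(M\log M)$. ∎

### EC.1.5. Proof of Theorem 1

The size bounds follow from Propositions 1 and 2. Let $\mathcal Q$ be the projection of one block.

To see that $\mathcal H\subseteq\mathcal Q$, fix a binary $\boldsymbol w$ and let $a=\boldsymbol\beta\cdot\boldsymbol w$. The functional $\mu=e^{a/2}\delta_a$ extends to a solution of the certificate. It satisfies (5) at the point $(1,\boldsymbol w,\alpha(\boldsymbol w))$, and this point satisfies (3). Since $\mathcal Q$ is a convex cone, it contains $\mathcal H$.

To see that $\mathcal Q\subseteq\mathcal C$, note that (3) holds by Proposition 1. Moreover,

$$e^{c/2}\varphi(s-c)=e^{s/2}-e^c(1-c+s)e^{-s/2}.$$

Safety and (5) therefore give

$$y\ge e^{\beta^0+c}\big((1-c)\gamma+\boldsymbol\beta\cdot\boldsymbol z\big)\quad\text{for all }c.\tag{EC.6}$$

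If $\gamma>0$, the choice $c=\boldsymbol\beta\cdot\boldsymbol z/\gamma$ yields (2). If $\gamma=0$, then $\boldsymbol z=\boldsymbol0$ and $y\ge0$. This proves $\mathcal Q\subseteq\mathcal C$, and hence part (b).

For part (a), let $\boldsymbol x$ be binary. Constraints (1) force $\gamma_i^t=\rho^tx_i^t$ and $z_{im}^t=\gamma_i^tx_i^{t-m}$. The right-hand sides of (2) and (3) then both equal $\rho^tv_i^t$. Thus $y_i^t=\rho^tv_i^t$ and $\rho^t=1/(1+\sum_iv_i^t)$, so the objective equals that of (HAP). Conversely, these values satisfy (1), and each triple $(\gamma_i^t,\boldsymbol z_i^t,y_i^t)$ lies in $\mathcal H\subseteq\mathcal Q$. ∎

### EC.1.6. Proof of Theorem 2

*Part (a).* The slice of $\mathcal Q$ at $\gamma=1$ contains the graph of the function $F$ in (EC.1) and lies on or below it. For a permutation $\sigma$, the function $F$ is affine on the simplex $1\ge\tilde z_{\sigma(1)}\ge\dots\ge\tilde z_{\sigma(M)}\ge0$. There the coefficient of $\tilde z_{\sigma(k)}$ is

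$$-\bar\alpha(1-q_{\sigma(k)})\prod_{l<k}q_{\sigma(l)}.$$

Since $0<q_m<1$, the products strictly decrease in $k$, so the coefficients determine $\sigma$. The slice therefore has at least $M!$ distinct faces.

Their preimages are distinct faces of the slice of the block. A polyhedron defined by $r$ inequalities and any number of equations has at most $2^r$ nonempty faces. Hence $2^r\ge M!$. The matching upper bound is in Theorem 1.

*Part (b).* Göös et al. (2018, Theorem 1 and the comment following it) give bounded-degree graphs on $n$ nodes whose independent set polytopes require $2^{\Omega(n/\log n)}$ inequalities in any extended formulation. Take such a graph, with edges $\{a_k,b_k\}$ for $k\in[p]$, and let $M=n+p=O(n)$. Use one coordinate for each node and one coordinate $w'_k$ for each edge. Define $\boldsymbol\beta$ and $c$ by

$$\boldsymbol\beta\cdot\boldsymbol w=-\sum_{k\in[p]}4^{-k}(w_{a_k}+w_{b_k}+w'_k),\qquad c=-\sum_{k\in[p]}4^{-k}.$$

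By uniqueness of finite base-4 expansions, a binary $\boldsymbol w$ has $\boldsymbol\beta\cdot\boldsymbol w=c$ exactly when every bracket equals one.

Inequality (EC.6) for this $c$ is valid for $\mathcal H$. By strict convexity of the exponential, it is tight at exactly these generators. The resulting face, sliced at $\gamma=1$, projects onto the independent set polytope. Passing to a face, a slice, or a projection adds no inequalities, so the lower bound transfers.

*Part (c).* Let $\lambda=\varepsilon/M$ and $n_m=\lfloor\beta^m/\lambda\rfloor$. Build a layered network with a node $(m,k)$ for each possible partial sum $k=\sum_{l\le m}n_lw_l$. Each node in layer $m-1$ has two outgoing arcs, one for each value of $w_m$.

Send a nonnegative flow of value $\gamma$ from $(0,0)$ to the last layer. Require $z_m$ to equal the flow on the arcs with $w_m=1$. With $f_k$ the flow into $(M,k)$, require $y\ge\sum_kf_ke^{\beta^0+\lambda k}$. Add these constraints to the block of Theorem 1.

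For binary $\boldsymbol w$, we have $\boldsymbol\beta\cdot\boldsymbol w-\varepsilon\le\lambda\boldsymbol n\cdot\boldsymbol w\le\boldsymbol\beta\cdot\boldsymbol w$. The right inequality shows that $\mathcal H$ is retained. The left inequality and a decomposition of the flow into paths give the stated bound on $y$. The network has size $O(M(1+\|\boldsymbol n\|_1))=O(M^2+M^2\|\boldsymbol\beta\|_1/\varepsilon)$. ∎

## EC.2. Proofs of Section 4

### EC.2.1. Proof of Theorem 3

Let $L=\lceil2M/\varepsilon\rceil$. First consider a segment of at most $L$ periods that starts from an empty history. The goal is to maximize revenue over a specified set of *counted* periods.

Process the products one at a time, trying all of the at most $2^L$ schedules for each. For a partial plan, record for every period the numerator of $R^t$, its denominator, and the number of products offered. Group partial plans that have the same counts and whose numerators and denominators fall between the same consecutive powers of $\kappa=1+\varepsilon/(8N)$. Zero numerators form their own class. Keep one feasible plan per group.

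Adding the same nonnegative number to two quantities cannot worsen their ratio. By induction, some retained full plan has the same counts as an optimal plan, with all numerators and denominators within a factor $\kappa^N$ of that plan's. It earns at least $\kappa^{-2N}\ge1-\varepsilon/2$ times the optimum of the segment. The logarithms of all nonzero recorded numbers are polynomially bounded in $\ell$, so there are $(\ell/\varepsilon)^{O(L)}$ groups.

Now fix an offset $o\in\{0,\dots,L-1\}$. Start a segment at period 1 and at each later period congruent to $o$ modulo $L$. Count all periods except the first $M$ of each segment after the first. Revenue in a counted period depends only on decisions in its own segment, so the segments can be solved separately. Uncounted periods earn nonnegative revenue.

Each period is uncounted for at most $M$ offsets. For some offset, the counted periods therefore carry at least a fraction $1-M/L\ge1-\varepsilon/2$ of an optimal plan's revenue. The best plan over all offsets earns at least $(1-\varepsilon/2)^2\ge1-\varepsilon$ times the optimum. ∎

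### EC.2.2. Proof of Theorem 4

We reduce from 3-Partition, which is strongly NP-complete (Garey and Johnson 1979). The input consists of integers $c_1,\dots,c_{3n}$ strictly between $B/4$ and $B/2$ with sum $nB$. The question is whether they split into $n$ triples of sum $B$. Replacing $c_j$ by $2c_j+1$ and $B$ by $2B+3$, we may assume that $B$ is odd.

**The instance.** Let $K=n+1$, and number the periods $0,1,\dots,2K$, so that $T=2K+1$. Write $q_i=e^{\beta_i^1}$. The products are as follows.

| Products | Weights $w_i$ | $r_i$ | $e^{\beta_i^0}$ | $q_i$ |
|---|---|---|---|---|
| One anchor | none | $6$ | $2$ | $1/2$ |
| $3n$ small items | $4c_j$ | $7-48\delta$ | $\eta w_i$ | $1/2-\delta$ |
| One large item | $(6n+1)B$ | $7-48\delta$ | $\eta w_i$ | $1/2-\delta$ |
| $n-1$ even buffers | $8B$ | $7+48\delta$ | $\eta w_i$ | $1/2$ |
| One odd buffer | $(2n+7)B$ | $7+48\delta$ | $\eta w_i$ | $1/2$ |

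The items have total weight $U=(10n+1)B$. Let $W$ be the total weight of items and buffers. Set $\delta=1/(CTW^2)$ and $\eta=\delta^2$, where $C\ge48$ is a sufficiently large absolute integer. Constants in $O(\cdot)$ below do not depend on $C$. All data have numerators and denominators polynomial in $n$ and $B$.

We work with total revenue $\sum_tR^t$. Sums over $i$ exclude the anchor, and we write $v_i^t=\eta w_ia_i^t$, so that $a_i^t\in\{0,q_i,1\}$.

**Step 1: First-order terms restrict the schedules.** On its own, the anchor earns 4 in the first period of a run of consecutive offerings and 3 in the other periods of the run. If it is withheld in $Z$ periods, it earns at most $3T+1-2Z$, with equality for $Z=0$. The other products change total revenue by $O(\eta TW)$. Hence withholding the anchor loses at least 1 relative to any plan that always offers it.

Suppose the anchor is always offered. With $b_t=\sum_iw_ia_i^t$ and $p_t=\sum_i(r_i-3)w_ia_i^t$,

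$$R^0=4+\frac{\eta\sum_i(r_i-4)w_ix_i^0}{3+\eta b_0},\qquad R^t=3+\frac{\eta p_t}{2+\eta b_t}\quad\text{for }t\ge1.\tag{EC.7}$$

Total revenue is therefore $3T+1+\eta\sum_i\frac{r_i-3}{2}w_i\Lambda_i+O(\eta^2TW^2)$, where

$$\Lambda_i=\theta_ix_i^0+\sum_{t=1}^{2K}a_i^t,\qquad\theta_i=\frac12+\frac{r_i-7}{6(r_i-3)}.$$

We have $\theta_i\le1/2-2\delta$ for items and $\theta_i\ge1/2+\delta$ for buffers.

*Items.* Let $q=1/2-\delta$. A schedule with $k\ge1$ runs on $T'$ periods has at most $T'-k+1$ offerings. Its values $a_i^t$ thus sum to at most $k+q(T'-2k+1)$, a bound that increases by $2\delta$ with each additional run.

If $x_i^0=1$, taking $T'=2K+1$ gives $\Lambda_i\le K+\theta_i\le K+q-\delta$. If $x_i^0=0$, taking $T'=2K$ gives $\Lambda_i\le K+q$. Equality requires $K$ runs and $K+1$ offerings, and every other schedule loses at least $\delta$.

So the maximizing schedules are indexed by a *switching time* $s\in[K]$. The item is offered exactly in the periods $2k-1$ with $1\le k\le s$ and the periods $2k$ with $s\le k\le K$.

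*Buffers.* For $t\ge1$, we have $a_i^t=(1+x_i^t-x_i^{t-1})/2$ unless $x_i^{t-1}=x_i^t=0$, in which case $a_i^t$ is smaller by $1/2$. If this exception occurs $Z$ times, then

$$\Lambda_i=K+(\theta_i-\tfrac12)x_i^0+\tfrac12x_i^{2K}-\tfrac12Z .$$

The maximizing schedules offer the buffer in periods $0$ and $2K$ and never withhold it twice in a row. Every other schedule loses at least $\delta$.

Call a plan *regular* if it always offers the anchor and maximizes every $\Lambda_i$. Since $\eta^2TW^2=\eta\delta/C$, every other plan earns at least $\eta\delta/2$ less than every regular plan when $C$ is large.

**Step 2: Second-order terms rank regular plans.** In a regular plan, let $D_t$ be the total weight withheld in period $t$, and let $\Delta_t=D_{t-1}-D_t$. Then $D_0=U$ and $D_{2K}=0$, so $\sum_t\Delta_t=U$. No product is withheld twice in a row. Hence, for $t\ge1$,

$$b_t=\tfrac12(W+\Delta_t)+O(\delta W),\qquad p_t=4b_t+O(\delta W).$$

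Both $R^0$ and $\sum_{t\ge1}p_t$ are the same for all regular plans. Expanding (EC.7) gives

$$R^t=3+\tfrac12\eta p_t-\eta^2b_t^2+O(\eta^2\delta W^2+\eta^3W^3).$$

Since $\eta W\le\delta$, total revenue equals

$$\text{constant}-\eta^2\big(E/4+O(1/C)\big),\qquad\text{where }E=\sum_{t=1}^{2K}\Delta_t^2 .$$

The quantity $E$ is an integer. For large $C$, every plan within $\eta^2/8$ of the optimal total revenue is therefore regular and minimizes $E$ among regular plans.

**Step 3: The minimum of $E$ decides the instance.** Define

$$\Delta^*=\big(\underbrace{2B,\dots,2B}_{2n},\ (2n+1)B,\ 4nB\big)=2B\boldsymbol 1+(2n-1)B\,(0,\dots,0,1,2).$$

Its entries sum to $U$, and $\Delta^*_{2n+1}+2\Delta^*_{2n+2}=U$.

In a regular plan, each item is withheld in one of the periods $2n$ and $2n+1$. Hence $\Delta_{2n+1}+2\Delta_{2n+2}=D_{2n}+D_{2n+1}\ge U$. It follows that

$$E-\|\Delta^*\|_2^2=\|\Delta-\Delta^*\|_2^2+2(2n-1)B\,(D_{2n}+D_{2n+1}-U)\ge0,$$

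with equality exactly when $\Delta=\Delta^*$. This is equivalent to

$$D_t=U-2tB\quad\text{for }0\le t\le2n,\qquad D_{2n+1}=4nB.\tag{EC.8}$$

Suppose a 3-partition exists. Give the $k$th triple switching time $k$, and give the large item switching time $n+1$. The withheld item weight is $U-4kB$ in period $2k$ for $k\le n$, and $4(k-1)B$ in period $2k-1$ for $k\le n+1$. For each $k\in[n]$, also withhold the odd buffer and $n-k$ even buffers in period $2k-1$. These buffers weigh $U-(8k-6)B$. The resulting plan is regular and satisfies (EC.8).

Conversely, suppose a regular plan satisfies (EC.8). The large item weighs more than $D_{2n+1}$, so it is offered in period $2n+1$ and has switching time $n+1$. For $0\le k\le n$, let $Y_k$ be the weight of the items with switching time at most $k$. Then $Y_0=0$, $Y_n\le4nB$, and each $Y_k$ is a multiple of 4.

By (EC.8), the buffers withheld in period $2k$ weigh $Y_k-4kB$. This number is even, so the odd buffer is not among them. Therefore $Y_k\equiv4kB\pmod{8B}$. Each nonnegative increment $Y_k-Y_{k-1}$ is thus at least $4B$, and $Y_n\le4nB$ forces all $n$ increments to equal $4B$. Grouping the small items by switching time gives a 3-partition.

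Consequently, any plan within $\eta^2/8$ of the optimal total revenue decides the instance, which proves strong NP-hardness. The optimal total revenue is at most $8T$. An FPTAS run with $\varepsilon=\eta^2/(64T)$ would find such a plan in time polynomial in $n$ and $B$. ∎

### EC.2.3. Proof of Proposition 3

Let $G$ be a graph on $[n]$ with $n\ge4$ and clique number $k^*$. Choose a prime $p\in(n,2n]$, and give vertex $a$ the label

$$s_a=a+3p\,(a^2\bmod p)+9p^2(a^3\bmod p)<10p^3 .$$

A sum of three labels determines the first three power sums of the vertices modulo $p$. By Newton's identities, it determines the three vertices as a multiset.

Take $T=10p^3$, $M=T-1$, and one product with $r=1$ and $\beta^0=0$. Call a lag *allowed* if it equals $|s_a-s_b|$ for an edge $ab$. Set $e^{\beta^m}=1$ for allowed lags and $e^{\beta^m}=1/T$ otherwise.

Call an offering *clean* if all earlier offerings are at allowed lags from it. A clean offering earns $1/2$, and any other offering earns at most $1/T$. Offering the product at the labels of a maximum clique earns $k^*/2$. A plan with total revenue $R$ has at least $2R-2$ clean offerings, and their pairwise lags are allowed.

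We convert $k\ge2$ clean offerings into a clique of size $k$. Fix one clean period $t_0$. Every other clean period has the form $t_0+s_a-s_b$ for an ordered edge $(a,b)$.

Consider two such pairs, $(a,b)$ and $(a',b')$. Their lag is allowed, so $(s_a-s_b)-(s_{a'}-s_{b'})=s_c-s_d$ for an edge $cd$. Hence $\{a,b',d\}=\{b,a',c\}$ as multisets. Since $a\ne b$, there are two cases.

- If $a=a'$, then $d\ne c$ forces $d=b$ and $c=b'$. So $bb'$ is an edge.
- If $a=c$, then $b'\ne a'$ forces $b'=b$ and $d=a'$. So $aa'$ is an edge.

Distinct ordered pairs that pairwise share a coordinate all share the same coordinate. The shared vertex and the $k-1$ other endpoints thus form a clique.

An approximation within a factor $f$ would therefore give a clique of size at least $\max\{1,k^*/f-2\}\ge k^*/(3f)$. For $f=M^{1/3-\varepsilon}$, we have $3f=O(n^{1-3\varepsilon})$. Approximating maximum clique within $n^{1-\varepsilon'}$ is NP-hard for every fixed $\varepsilon'>0$ (Zuckerman 2007), which completes the proof. ∎
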